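# The kernelization exponent of Pathwidth-η Deletion is Θ(log η)

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pathwidth-η Deletion asks whether at most k vertices can be deleted from a graph to leave pathwidth at most η. Ghazy, Greilhuber, Hartmann and Sharma conjectured that it has a kernel of size g(η)·k^c with c independent of η. We disprove this conjecture, assuming NP ⊄ coNP/poly, and determine the true exponent up to a constant factor. The problem has a kernel of size g(η)·k^{O(log η)}, and exponent Ω(log η) is necessary. The same two bounds hold unconditionally for the size of the largest minor-minimal no-instance.

## 1. Introduction

Fix η ≥ 1. Let opt(G) be the minimum size of a set S with pw(G−S) ≤ η. Pathwidth-η Deletion asks whether opt(G) ≤ k. Treewidth-η Deletion and Treedepth-η Deletion are defined analogously.

**Previous results.** Fomin, Lokshtanov, Misra and Saurabh [5] gave polynomial kernels for all three problems, with exponents depending on η. They also bounded the minor-minimal no-instances by such polynomials. Giannopoulou, Jansen, Lokshtanov and Saurabh [8] showed that O(k⁶) vertices suffice for treedepth, for every η. They also showed that for treewidth the exponent must be Ω(η), unless NP ⊆ coNP/poly.

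For pathwidth, Ghazy, Greilhuber, Hartmann and Sharma [7] obtained exponents independent of η for several larger parameters, including the vertex cover number and the distance to pathwidth 1. They conjectured that the same is possible for the solution size k. Related recent work treats other structural parameters [6] and lossy kernels [11]. To our knowledge, the best lower bound on the exponent of k was 2, due to Dell and van Melkebeek [4], and no upper bound sublinear in η was known.

**New results.** Hidden constants and polynomial running times may depend on η.

**Theorem 1.**

(a) Pathwidth-η Deletion has a kernel of O(k^{9 log₂(η+1)+33}) bits.

(b) Let d ≥ 3, η ≥ 5·100^d and ε > 0. Unless NP ⊆ coNP/poly, the problem has no kernel, and no compression into any language, of size O(k^{d−2−ε}).

**Theorem 2.** Let o_η(k) be the largest number of vertices of a minor-minimal graph with opt > k. Then o_η(k) = O(k^{9 log₂(η+1)+33}). If d ≥ 1 and η ≥ 5·100^d, then o_η(k) = Ω(k^{d−1}).

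The three width measures therefore behave in three different ways. The optimal exponent is bounded for treedepth, Θ(log η) for pathwidth, and Ω(η) for treewidth. We have not optimized the constants.

The lower bound uses nested cuts, each a hundred times smaller than the previous one, to look up one entry of a d-dimensional table. The upper bound shows that such geometric decay is unavoidable. It uses virtual cliques as in [5], and the idea from [7] of marking for pairs of modulator vertices. Sections 3 and 4 are independent and have separate notation.

## 2. Tools

We use four known results.

**(T1)** [9] In polynomial time one can either conclude that opt(G) > k or find a set M with |M| = O(k) and pw(G−M) ≤ η.

**(T2)** [7, rule ReduceComponents] Let pw(G[Y]) ≤ η and x = |N_G(Y)|. If G[Y] has more than x²(2x(η+2)+1) components, one can find in polynomial time a component whose deletion preserves the answer to (G,k).

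**(T3)** [2, 4] Suppose the OR of t instances of size s of an NP-hard problem reduces in polynomial time to one instance of a parameterized problem with parameter t^{1/q}·poly(s). Then that problem has no compression of size O(k^{q−ε}), unless NP ⊆ coNP/poly.

**(T4)** [10] Graphs with a fixed number of labelled roots are well-quasi-ordered by rooted minors. Hence every property closed under rooted minors is MSO-definable, and is testable in polynomial time on graphs of bounded pathwidth [3].

We also need standard protrusion replacement [1, 5], in the following form.

**Lemma 3.** There is a constant c_η with the following property. Let pw(G[X]) ≤ η and |N(X)| ≤ 2η+2. In polynomial time, G[N[X]] can be replaced by a graph with the same boundary and at most c_η vertices, preserving opt(G). If |X| > c_η, then G has a proper minor with the same optimum.

*Proof.* A minimum solution has at most 2η+2 vertices in X, since they could be exchanged for N(X). Root G[N[X]] at N(X). For every S ⊆ N[X] with |S∩X| ≤ 2η+2, record S∩N(X), |S∩X|, and the MSO type of G[N[X]]−S, of rank large enough to express pw ≤ η.

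This signature takes finitely many values and is computable in polynomial time. Exchanging two such rooted graphs with equal signatures preserves opt. For the first claim, fix one representative of each signature. For the second, each signature has finitely many minor-minimal representatives by (T4). ∎

## 3. The lower bounds

Fix d ≥ 1 and η ≥ 5·100^d. Put u_i = 100^{d−i} and κ = 127(u_1+…+u_d). The symbol σ denotes a sign, + or −.

### 3.1 The table gadget

Given n and a relation R ⊆ [n]^d, we build a graph Γ.

**Rows and columns.** Take a set I_0 of u_0 *rows*. For i = 1,…,d, partition I_{i−1} into sets J_i^+, J_i^−, J_i^0, I_i of sizes 43u_i, 43u_i, 13u_i, u_i. A *column* on a set of rows has one new vertex in each of these rows. A sequence of columns defines a graph by joining consecutive vertices of each row.

**Cells.** A *level-i chain* is a concatenation of n level-i cells, numbered 1,…,n. A level-(d+1) chain is empty. A *level-i cell* is the following sequence.

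| Columns, in order | Rows |
|---|---|
| C⁻ | I_{i−1} |
| Z⁺, L⁺, K⁺ | J_i^+ ∪ J_i^0 ∪ I_i |
| D⁺ | J_i^+ |
| Z⁰ | J_i^0 |
| a level-(i+1) chain, in reverse order | I_i |
| D⁻ | J_i^− |
| K⁻, L⁻, Z⁻ | J_i^− ∪ J_i^0 ∪ I_i |
| C⁺ | I_{i−1} |

The four kinds of rows thus cross a cell as follows:

- J_i^+: C⁻ Z⁺ L⁺ K⁺ D⁺ C⁺.
- J_i^−: C⁻ D⁻ K⁻ L⁻ Z⁻ C⁺.
- J_i^0: C⁻ Z⁺ L⁺ K⁺ Z⁰ K⁻ L⁻ Z⁻ C⁺.
- I_i: C⁻ Z⁺ L⁺ K⁺ (inner chain) K⁻ L⁻ Z⁻ C⁺.

Make each of K^σ and L^σ a clique, and call them the *heads* of sign σ. Put T^σ = C^σ ∪ D^σ and Z = Z⁻ ∪ Z⁰ ∪ Z⁺. Then |T^σ| = 143u_i and |Z| = 127u_i.

Start Γ with the sequence consisting of a column E⁻ on I_0, a level-1 chain, and a column E⁺ on I_0.

An *address* a ∈ [n]^d selects cell a_1 of the level-1 chain, cell a_2 of its inner chain, and so on. In the selected level-d cell, the single row of I_d has an edge from K⁺ to K⁻. This is the *test edge* of a. Remove it if a ∈ R.

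**Letters.** For each i ∈ [d] and b ∈ [n], add a *group* (i,b) of vertices called *letters*. It consists of sets N, A⁻, A⁺, each of size 143u_i. Enlarge the level-1 sets N equally, so that one group from each level gives exactly η letters. This is possible because 429Σu_i < 5·100^d.

All letters, together with one extra vertex o, form a clique. For every level-i cell numbered b, join its set Z completely to the set N of group (i,b). For both signs, join its set T^σ to the set A^σ of that group by a perfect matching.

**Fillers.** For each sign σ, order the letters of every group as N, A^{−σ}, A^σ. For each level i, add |N|+143u_i *fillers* of sign σ. The j-th of them is adjacent to the letters in positions at least j of every level-i group, and to all letters of levels greater than i. Let F^σ consist of E^σ and all fillers of sign σ, and make F^σ a clique. This completes Γ.

For an address a, let Γ_a be obtained by deleting all groups except (1,a_1),…,(d,a_d). Let Λ be its set of η letters. A subscript i now refers to the selected level-i cell or group.

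Put K_0^σ = F^σ. Because inner chains are reversed, following a row from C_i^σ away from its cell leads through sibling cells to K_{i−1}^σ.

**Proposition 4.** We have opt(Γ_a) ≥ κ, with equality if and only if a ∈ R.

The next two subsections prove this.

### 3.2 A solution when a ∈ R

Delete Z_1 ∪ … ∪ Z_d, which has size κ. Start from the bag Λ ∪ {o}, and build one half of a path decomposition for each sign σ. Forget o, and do the following for i = 1,…,d.

1. Go through the level-i letters in the order for σ. For a letter in N_i ∪ A_i^{−σ}, introduce the filler with the same position and forget the letter. For a letter in A_i^σ, introduce its partner in T_i^σ and forget the letter.
2. The bag now contains T_i^σ. Starting from C_i^σ, sweep column by column through the sibling cells between C_i^σ and K_{i−1}^σ. Each step introduces the next vertex of a row and forgets its predecessor. Stop just before K_{i−1}^σ, except that for i = 1 we continue into E^σ.

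All bags have size at most η+1. Each swept column appears in a bag. The swept level-i cells have numbers other than a_i, so all their letter neighbors have level greater than i and are still present.

After level d the bag contains F^σ. Forget F^σ, which has at least 286Σu_i vertices. Then introduce all selected heads of sign σ, which have 114Σu_i vertices. Their other undeleted neighbors are the sets D_i^σ and the vertices where the sweeps stopped, and these are still present.

The two halves share only Λ ∪ {o}. Since the test edge of a is absent, they cover every edge. Hence opt(Γ_a) ≤ κ.

### 3.3 No better solution exists

Let |S| ≤ κ and pw(Γ_a−S) ≤ η. We show that |S| = κ and a ∈ R.

Adding S to every bag gives a path decomposition (X_t) of Γ_a with bags of size at most η+1+|S|. Index it by integers so that X_0 ⊇ Λ ∪ {o}. For each clique K, fix an index pos(K) of a bag containing it. We repeatedly use the fact that a path meeting two bags meets every bag between them.

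The indices pos(F⁻) and pos(F⁺) lie strictly on opposite sides of 0. Otherwise one of them, say pos(F^σ), lies weakly between 0 and the other. Its bag contains F^σ and meets each edge of a matching from the fillers of sign −σ into Λ. Its size is then at least the total number of fillers, which is η+Σ|N_i| > η+1+κ. So we may assume pos(F⁻) < 0 < pos(F⁺).

**Claim.** Every selected head K of sign σ satisfies σ·pos(K) ≥ σ·pos(F^σ).

*Proof.* We use induction on the level. Assume the claim for levels below i, and write u = u_i.

**A weight bound.** Let q^σ be the index nearest to 0, on side σ, such that every filler of sign σ and level at most i occurs in a bag between 0 and q^σ. Then q^σ lies between 0 and pos(F^σ). Every bag from q^σ to pos(F^σ) contains all these fillers. Moreover,

$$A_i^\sigma\subseteq X_{q^\sigma}.\tag{1}$$

This is clear if q^σ = 0. Otherwise one of these fillers is first reached at q^σ, and it is adjacent to all of A_i^σ ⊆ X_0.

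Choose any θ^σ between q^σ and pos(F^σ), for both signs. Give each vertex the weight

$$\omega(x)=[x\in X_{\theta^-}]+[x\in X_{\theta^+}]-[x\in S].$$

Weights are nonnegative, and every vertex of either bag has weight at least 1. The total weight is at most 2η+2+κ.

The *lane* of a vertex y ∈ T_j^σ is the path that starts at its partner in A_j^σ, goes to y, and follows the row of y. It ends in K_{j−1}^σ if y ∈ C_j^σ, and in K_j^σ if y ∈ D_j^σ.

The *pair* of a vertex z ∈ Z_j consists of z and one row neighbor. This is the neighbor in L_j^σ if z ∈ Z_j^σ, and the neighbor in K_j^− if z ∈ Z_j^0.

Let O be the union of the following disjoint sets.

- The fillers of levels at most i. Each has weight at least 1.
- The lanes of levels j < i. Each has weight at least 1, by induction.
- For each j < i, the set N_j together with the pairs of Z_j.

A set of the last kind has weight at least |Z_j|. Indeed, if every z ∈ Z_j occurs in a bag of [θ⁻,θ⁺], then by induction every pair meets one of the two bags. Otherwise one of the two bags contains N_j, because Z_j is complete to N_j ⊆ X_0, and |N_j| ≥ |Z_j|.

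Consequently

$$\omega(O)\ge 2\Big(\eta-143u-429\sum_{j>i}u_j\Big)+127\sum_{j<i}u_j .$$

Since Σ_{j>i} u_j < u/99, we obtain

$$\omega\big(V(\Gamma_a)\setminus O\big)\le 413u+2+985\sum_{j>i}u_j<425u.\tag{2}$$

**The heads are on the correct sides.** Take θ^σ = q^σ. By (1) and (2), the weight outside O ∪ A_i^− ∪ A_i^+ is less than 139u. Since |N_i| ≥ 143u, neither bag contains N_i. Therefore

$$\text{every } z\in Z_i \text{ occurs in a bag of } [q^-,q^+].\tag{3}$$

The 100u rows of I_{i−1} give disjoint paths from K_{i−1}^− to K_{i−1}^+, avoiding O and the letters. Each meets both bags, so fewer than 39u of them have weight at least 2. Hence some row in J_i^σ has weight exactly 1.

This path has just one vertex x in the two bags. The part on one side of x occurs only before q⁻, and the part on the other side occurs only after q⁺. By (3), x is the vertex of Z_i^σ in this row. So the vertices of L_i^σ and K_i^σ in this row lie strictly beyond q^σ. It follows that pos(L_i^σ) and pos(K_i^σ) lie strictly beyond q^σ.

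**The heads are far out.** Suppose the claim fails for sign +. The other sign is symmetric, with the neighbors of Z_i^0 below taken in K_i^+. Let K be whichever of K_i^+, L_i^+ has smaller position. Then q⁺ < pos(K) < pos(F⁺).

Take θ⁺ = pos(K) and θ⁻ = q⁻. The following objects are pairwise disjoint, avoid O, and each have weight at least 1.

- The 143u letters of A_i^−, by (1).
- The 143u lanes of T_i^+, which meet X_{θ⁺}.
- One path for each of the 127u vertices z ∈ Z_i. For z ∈ Z_i^+, follow its row through C_i^− to K_{i−1}^−. For other z, take its edge to K_i^− or L_i^−. These paths meet X_{θ⁻} by (3).
- The 13u vertices of K in the rows J_i^0.

Their total weight is at least 426u, contradicting (2). ∎

By the claim, every path between selected heads of opposite signs meets X_0, where we count K_0^σ as a head. For z ∈ Z_i^σ, take the part of its row from K_{i−1}^{−σ} to L_i^σ. For z ∈ Z_i^0, take the part from K_i^+ to K_i^−.

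These κ paths are disjoint and avoid Λ ∪ {o}. If a ∉ R, the test edge is one more such path. Thus

$$\eta+1+\kappa+[a\notin R]\le |X_0|\le\eta+1+|S|,$$

which proves Proposition 4. ∎

### 3.4 Selecting addresses consistently

**Lemma 5.** Consider a constraint satisfaction instance with ν variables over [n] and m constraints, each on d distinct variables. It reduces in polynomial time to Pathwidth-η Deletion with k = O(νmn).

*Proof.* Take one copy of Γ for each constraint. Its group (i,b) *belongs to* (x,b), where x is the i-th variable of the constraint. Let ℓ_x be the number of letters belonging to (x,b), which does not depend on b. Put W = mη = Σ_x ℓ_x.

For each (x,b), add sets P_{x,b} and Q_{x,b} of W *guards* each. Join P_{x,b} completely to Q_{x,b} and to the letters belonging to (x,b). Join Q_{x,b} completely to Q_{x,b′} for b′ ≠ b.

Take a smallest tree of pathwidth greater than η, remove a leaf, and root the remaining tree at that leaf's neighbor. Attach a private copy of this rooted tree to every guard, identifying the root with the guard. Set

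$$k=\nu nW+(n-1)W+m\kappa .$$

Given a satisfying assignment a, delete each P_{x,a(x)}. For b ≠ a(x), delete Q_{x,b} and the letters belonging to (x,b). What remains is a disjoint union of trees of pathwidth at most η and m graphs of the form Γ_a. Proposition 4 completes a solution of size k.

Conversely, let S be a solution of size at most k. Call a guard *hit* if S meets its tree. If a guard is not hit, all its neighbors outside its tree lie in S, since otherwise the original tree survives.

Fix x, and let r be the number of values b for which all of P_{x,b} is hit. Choose a(x) among these values, or arbitrarily if r = 0. For each of the other n−r values, Q_{x,b} and all letters belonging to (x,b) are deleted. In any case, at least n−1 of the sets Q_{x,b} are entirely hit.

Count the vertices of S in the guard trees of x and among the letters belonging to (x,b) with b ≠ a(x). For r ≥ 1 there are at least

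$$(n-1+r)W+(n-r)\ell_x\ \ge\ nW+(n-1)\ell_x,$$

and the last bound also holds for r = 0. Summing over x leaves at most mκ vertices for the m disjoint graphs Γ_a. By Proposition 4, every constraint is satisfied. ∎

**Proof of Theorem 1(b).** Take t instances of 3-Coloring. By padding, assume that all have vertex set [s] with s ≥ 2, and that they are indexed by [n]^{d−2} with 3 ≤ n = O(t^{1/(d−2)}).

Use variables x_1,…,x_{d−2}, y_1,…,y_s. For each p < q, add a constraint on (x_1,…,x_{d−2},y_p,y_q). It requires y_p, y_q ∈ [3], and y_p ≠ y_q if pq is an edge of the instance indexed by x.

The constraints are satisfiable exactly when some input graph is 3-colorable. Lemma 5 gives k = O(s³t^{1/(d−2)}), and (T3) applies. ∎

**Proof of the lower bound in Theorem 2.** Apply Lemma 5 to one constraint with R = ∅. This gives a no-instance (G,k) with k = Θ(n). Adding disjoint copies of K_{η+2} lets k be any sufficiently large integer.

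Fix an address a, and remove all edges between letters and its level-d cell. We claim the result is a yes-instance. Select a as in Lemma 5, and follow Section 3.2, deleting the 100 vertices of C_d^+ in place of Z_d. At level d on side σ, simply forget A_d^σ. The 143 freed places suffice to sweep the 100 rows from the deleted column toward K_{d−1}^σ. The rest of the decomposition is unchanged.

Now let G_0 be a minor-minimal minor of G with opt(G_0) > k. Let G′ be a minimal subgraph of G containing G_0 as a minor. Since opt(G′) > k, it retains an edge from a letter to each of the n^d level-d cells. There are nη letters, so G′ has a vertex of degree at least n^{d−1}/η.

In a minimal minor model, branch sets are trees whose leaves carry edges of the model. So the maximum degree of G′ is at most that of G_0. Hence |V(G_0)| = Ω(k^{d−1}). ∎

## 4. The upper bounds

Let |M| = O(k), and let H = G−M have a path decomposition W_1,…,W_h of width at most η. Put W_0 = W_{h+1} = ∅. We show that a vertex of M with many neighbors in H has an incident edge whose deletion preserves the answer.

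Let H(a,b) be the subgraph induced by the vertices that occur only in bags strictly between a and b. Its neighborhood in H lies in W_a ∪ W_b. A *piece* is the vertex set of a component of some H(a,b). Put c = 7η+7.

### 4.1 Strips

A *strip* of width w ≥ 0 in H consists of:

- connected vertex sets Σ_1,…,Σ_s, its *segments*;
- pairwise disjoint sets B_0,…,B_s of size w, its *separators*;
- a set A of at most 3η+3 vertices outside the segments.

We identify the strip with the union of its segments, and require the following.

1. We have B_{j−1} ∪ B_j ⊆ Σ_j and Σ_j ∩ Σ_{j+1} = B_j. Nonconsecutive segments are disjoint. Every edge inside the strip lies in a segment.
2. Each Σ_j contains w disjoint B_{j−1}–B_j paths. Their concatenations are the w *tracks* of the strip.
3. A strip vertex outside B_0 ∪ B_s has all its H-neighbors in the strip or in A. Every vertex of A has a neighbor in every segment.
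4. Consider path decompositions of H[Σ_j] with first bag B_{j−1} and last bag B_j. The least possible maximum bag size is the same number p ≤ c for all j.

The *excess* of the strip is e = p−w. By concatenation, any union of consecutive segments has a decomposition from its first separator to its last, with bags of size at most p. We call this decomposition, or its reverse, a *sweep*.

The following is a standard kind of Ramsey–Menger argument.

**Lemma 6.** For every s there is N = N(s,η) with the following property. Let X be a piece, let a_0 < … < a_N, and let P_j ⊆ X ∩ V(H(a_{j−1},a_j)) be nonempty connected sets. Then X contains a strip with s segments, each containing one of the P_j disjointly from the separators. The strip can be found in polynomial time.

*Proof.* Work in H′ = H[N_H[X]], with bags (W_j ∩ X) ∪ N_H(X) of size at most 3η+3. We pass to subsequences a bounded number of times, and choose N large enough to allow this.

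By Ramsey's theorem, assume that the maximum number of disjoint paths between the bags indexed by a_i and a_j is a constant w_0. Menger's theorem gives a separation (L_i,R_i) of order w_0 between bags a_{2i} and a_{2i+1}. These separations are nested, and some P_j lies strictly between any two consecutive ones.

Fix w_0 disjoint paths from the first chosen bag to the last. Each meets every separator L_i ∩ R_i exactly once.

By the sunflower lemma, assume that any two separators intersect in the same set A*. It contains N_H(X). Discard the paths that meet A*. For i < j put Σ*(i,j) = (R_i ∩ L_j) ∖ A*, a subset of X. Each remaining path crosses Σ*(i,j) in a subpath, so the components of Σ*(i,j) partition the paths. By Ramsey's theorem, assume this partition does not depend on i and j.

Each Σ*(i,i+1) has a component containing a set P_j that avoids the separators. Suppose many of these components contain no path. They are components of H′−A*. Choose s of them with equal pathwidth and equal neighborhoods in A*. They form a strip of width 0.

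Otherwise, many of these components contain the same class π of paths. Let Σ(i,j) be the component of Σ*(i,j) containing that class. Pass to a subsequence in which every Σ(i,j) contains one of the given sets away from its separators.

The number p of Σ(i,j) is at most c: restrict the bags W_j to it and add both separators to every bag. A last application of Ramsey's theorem makes p and the neighborhood in A* constant. Consecutive sets Σ(i,j) now form a strip with tracks π, where A is this common neighborhood.

All steps take polynomial time. The numbers p are computable by (T4), since having such a decomposition with a given bag size is closed under rooted minors. ∎

### 4.2 Gates

A *layout* assigns a closed real interval to each vertex so that adjacent vertices have intersecting intervals. We then say that the edge is *represented*. A vertex is *alive* at the times in its interval, and the *load* at a time is the number of alive vertices.

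A graph has pathwidth at most η exactly when it has a layout of load at most η+1. A given layout may be assumed to have distinct endpoints. The *span* of a connected set is the union of its intervals, which is again an interval.

The next lemma finds a time at which a long strip occupies only w places, although p are available to it.

**Lemma 7.** There is r = r(η) with the following property. Let a strip be an induced subgraph of G′, let S contain at most c of its vertices, and fix a layout of G′−S of load at most c. Let Q be the set of vertices outside the strip and S that have a neighbor in the strip outside its two end separators. Suppose |Q| ≤ c.

Then any r consecutive segments contain a union Y of consecutive segments, avoiding S and using neither the first nor the last, for which the following holds. For every t in some open interval, and every sufficiently short closed interval Δ around t, the intervals of Y can be changed to give a layout such that:

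- **(G1)** The load of Y increases at no time, and all new endpoints lie in Δ.
- **(G2)** On Δ, the old load of Y is at least p and the new load is at most p.
- **(G3)** Every vertex of Q adjacent to Y is alive throughout Δ.
- **(G4)** The vertices of Y alive at t form a separator B. The vertices of Y∖B on one side of B lie before t, and those on the other side lie after t. The set B and its neighbors in the strip belong to Y and have intervals inside Δ.

We call (Y,B,t,Δ) a *gate*.

*Proof.* Discard the first and last segments, those meeting S, and those containing a vertex alive at an endpoint of an interval of Q. This discards boundedly many segments, so a long consecutive sequence remains.

The span of a connected union of remaining segments contains no endpoint of an interval of Q. Hence it lies inside the interval of each adjacent vertex of Q. This will give (G3).

If w = 0, let Y be one remaining segment. At least p of its vertices are alive on some open interval. Choose t and Δ there, and lay out the sweep of Y inside Δ before t.

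Now let w > 0. Every time lies in at most 2c spans of segments. For r large, we find five pairwise disjoint spans. By the Erdős–Szekeres theorem, three of them are ordered monotonically. Reversing time if necessary, the spans of Σ_α, Σ_β, Σ_γ occur in this order, where α < β < γ. These segments are nonconsecutive, since consecutive segments intersect. Put Y = Σ_α ∪ … ∪ Σ_γ.

We claim that Y has load at least p somewhere in the span of Σ_β. In the layout restricted to Σ_β, extend the intervals of B_{β−1} to the start of the span and those of B_β to its end. By the definition of p, this layout has load at least p on some open interval.

Whenever a vertex of B_{β−1} is alive only because of the extension, its track toward Σ_α has an alive vertex in Y∖Σ_β. The same holds for B_β and Σ_γ. These witnesses are distinct, which proves the claim.

Choose t and Δ in this open interval. Lay out the sweep of Y inside Δ, with the bag B = B_β at time t. Extend each vertex of B_{α−1} ∪ B_γ so that it also covers its old interval.

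Edges to the rest of the strip remain represented, and edges to Q are represented by (G3). Outside Δ, an alive vertex of Y belongs to B_{α−1} or B_γ, and its track had an alive vertex of Y at that time before the change. This gives (G1). Properties (G2) and (G4) hold by construction. ∎

### 4.3 Towers

Fix r from Lemma 7, and put L = 1+⌈log_{3/2}(3η+3)⌉.

A piece X′ is *surrounded* in a piece X if the following holds for all a,b ∈ N_G(X′) ∩ M, possibly equal. There is a strip in X with 2r+1 segments, each adjacent to both a and b, whose middle segment contains X′ disjointly from the separators.

For m ∈ M, an *m-tower of height i* is a sequence of pieces X_0,…,X_i in which X_0 contains a neighbor of m and each piece is surrounded in the next. Its *top* is X_i.

The tower is *protected* if, for any two vertices of N_G(X_i) ∩ M, there are k+η+2 disjoint connected sets in H−X_i adjacent to both.

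**Lemma 8.** Suppose every H(a,b) has O(k³) components. There is a threshold O(k^{5L+8}) such that, if m ∈ M has more neighbors in H than this, one can find a protected m-tower of height L+1 in polynomial time.

*Proof.* Suppose H(a,b) contains q(n+2η+1) neighbors of m. Then it has q consecutive subranges, each containing at least n of them. To see this, repeatedly end a subrange as soon as it contains n neighbors. Including the dividing bag, each step uses at most n+2η+1 neighbors.

We show by induction that n_i = O(k^{5i}) neighbors in H(a,b) give a tower of height i whose top is a component of H(a,b). Take n_0 = 1.

For the inductive step, let N = N(2r+1,η). Split into O(k⁵) subranges and find a tower of height i in each. With suitable constants, more than N|M|² of their tops lie in one component X of H(a,b).

For a pair of vertices of M, possibly equal, consider the tops adjacent to both. Among any N of them, Lemma 6 provides the required strip for one, namely the top in the middle segment. Repeating this, we obtain strips for all but fewer than N of them. Hence some top has a strip for every pair of its neighbors in M. It is surrounded in X.

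Finally, use O(k³) subranges to obtain more than (k+η+2)|M|² towers of height L+1 with disjoint tops. For each pair in M, mark k+η+2 tops adjacent to both, or all such tops if there are fewer. An unmarked tower is protected. ∎

### 4.4 An irrelevant edge

**Proposition 9.** Let X_0,…,X_{L+1} be a protected m-tower, and let v ∈ X_0 be adjacent to m. If opt(G−mv) ≤ k, then opt(G) ≤ k.

*Proof.* Let S be a minimum solution for G−mv, and fix a layout of G−mv−S of load at most η+1. Assume m,v ∉ S, since otherwise S is a solution for G.

**Setting up.** Call the vertices of (N_G(X_i) ∩ M) ∖ S the *terminals* of X_i. They include m.

Any two terminals of X_{L+1} are joined by η+2 internally disjoint paths in G−mv−S, so their intervals intersect. All these intervals therefore have a common point, and there are at most η+1 terminals. Exchanging S ∩ X_{L+1} for the undeleted neighbors of X_{L+1} shows that

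$$|S\cap X_{L+1}|\le 3\eta+3.\tag{4}$$

Let Z_i be the intersection of the intervals of the terminals of X_i. Then Z_0 ⊇ Z_1 ⊇ …, and each Z_i is the intersection of at most two of those intervals. For 1 ≤ i ≤ L+1, let *strip i* be the strip in X_i surrounding X_{i−1} for the two terminals that define Z_{i−1}. Denote its parameters by w_i, p_i, e_i, A_i.

We have

$$e_i\le e_{i+1}.\tag{5}$$

Indeed, lay out the sweep of the middle segment of strip i+1, and apply Lemma 7 to strip i inside it. The load at the resulting gate time is at most p_{i+1}−e_i. The separators of that segment are untouched, so each of its w_{i+1} tracks still has an alive vertex at that time.

Return to the layout of G−mv−S. In each strip choose two gates, one on each side of the middle segment. Choose all the intervals Δ disjoint and free of original endpoints. The sets Y are pairwise disjoint and avoid M and every A_i, so all the changes can be made simultaneously.

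By Lemma 7, every gate of strip i satisfies:

- **(a)** Δ ⊆ Z_{i−1}, and A_i∖S is alive throughout Δ.
- **(b)** Vertices outside Y have no endpoints in Δ, and at most η+1−p_i of them are alive there. In particular p_i ≤ η+1, and the load at t is at most η+1−e_i.

Call a time *ordinary* if it lies in no Δ.

Name the two gate times of strip i so that t_i < t_i′. Let U_i be the union of the segments between the two gate separators. Then X_{i−1} ⊆ U_i ⊆ X_i. Choose an ordinary time β_i ∈ (t_i,t_i′) at which the load ℓ_i of U_i is smallest, and put

$$c_i=\max(0,\,w_i-\ell_i),\qquad x_i=|S\cap U_i|-c_i .$$

A track of U_i avoiding S has an alive vertex at β_i, so x_i ≥ 0. Informally, c_i deletions serve to narrow the strip, and x_i counts the others.

Put x_0 = 0. There is an i ∈ [L] with

$$2x_i\le 3x_{i-1}.\tag{6}$$

Otherwise x_1 ≥ 1 and x_L > (3/2)^{L−1} ≥ 3η+3, contrary to (4). Fix such an i.

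We first save x_{i−1} deletions while ignoring some edges. We then represent all edges at a cost of at most 2(x_i−x_{i−1}) deletions.

**Step 1: saving deletions in U_{i−1}.** If i = 1, put S′ = S and skip this step. Otherwise write U = U_{i−1}, w = w_{i−1}, p = p_{i−1} and g = w−c_{i−1}. Let (Y,B,t,Δ) and (Y′,B′,t′,Δ′) be its gates, with t < t′. By (G4), each gate time divides its interval into an *inner half*, used by the side belonging to U, and an *outer half*.

Obtain S′ from S by restoring S ∩ U and deleting c_{i−1} vertices of B′. Then |S′| = |S|−x_{i−1}.

Erase the intervals of U, except for the parts of B and B′ in their outer halves. Lay out the sweep of U in the inner half of Δ, with B at time t. Extend the g vertices of B′∖S′ from there to t′.

All edges of H−S′ are now represented, using (a) for the edges to A_{i−1}. Only mv and edges between U and M may be unrepresented.

We check the load. At ordinary times in (t,t′), the load of U is now g and was at least g before. At other ordinary times it is now 0.

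In the interval of a gate of a higher strip, U has no endpoints, so the load does not increase. In the interval of a gate of a lower strip, the new total load is constant and equals the load at adjacent ordinary times.

It remains to consider Δ and Δ′. If the inner half of Δ is the later half, then Y ∪ U now uses at most p places on Δ, which (b) allows.

If it is the earlier half, then Y ∪ U uses at most p+g places. In this case, at least g vertices of U were previously alive just after Δ. By (G4) they were outside Y, so they were alive throughout Δ. Erasing them freed the g additional places.

The same argument applies to Δ′. There, additional places are needed only if the inner half is the later one, and they are freed by the vertices of U that were alive just before Δ′.

Thus the load is still at most η+1. It has not increased at the gates of strips i and i+1, and the load of U_i at β_i has not increased.

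**Step 2: pulling U_i into Z_{i−1}.** Now write U = U_i, w = w_i, p = p_i and e = e_i. Let B and B′ be its gate separators, at times t_i and t_i′.

Call a track of U *good* if it avoids S′, or if it has exactly one vertex in S′ and no alive vertex at β_i. Let δ be the number of other tracks.

At least c_i tracks have no alive vertex at β_i, and each of them meets S′. Discount one deleted vertex on each such track. Every track that is not good still has a deleted vertex, so

$$\delta\le |S'\cap U|-c_i=x_i-x_{i-1}.\tag{7}$$

Let t⁻ and t⁺ be the least and greatest of t_i, t_i′, t_{i+1}. By (a), [t⁻,t⁺] ⊆ Z_{i−1}. By (b) and (5), the load at t⁻ and at t⁺ is at most η+1−e.

Let R be the set of vertices of U∖S′ that start after t⁺. It avoids B ∪ B′. Let ∂ be its set of neighbors in U∖(S′ ∪ R). All vertices of ∂ are alive at t⁺. We need two observations.

*Every undeleted G-neighbor of R outside U is alive at t⁺.* Such a neighbor is in A_i, and so alive at t_i, or is a terminal of X_i, and so alive at t_{i+1}. If its edge to R is represented, its interval also reaches beyond t⁺. If the edge is not represented, the neighbor is a terminal of X_{i−1}, and its interval contains Z_{i−1}.

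*Every undeleted neighbor of ∂ outside R starts by t⁺.* This is clear for neighbors in U, A_i and M. The remaining case is a strip neighbor outside U of a vertex in ∂ ∩ (B ∪ B′). By (G4), t⁺ is then the time of that gate, and its inner half is the later one. So the neighbor lies before t⁺.

Stretch the point t⁺ into an interval. In this interval, run the sweep of U from B′ to B, restricted to R ∪ ∂. Give the vertices of R the intervals prescribed by the sweep. Keep each vertex of ∂ alive until its last bag in the sweep, and end it there.

By the two observations, all edges of G−S′ incident with R are now represented, and no represented edge is lost. Outside the stretch, the load does not increase.

Consider a bag W of the full sweep of U. Let f be the number of vertices of ∂ that occur only in earlier bags. The load at W is at most

$$\eta+1-e-f+|W\cap R|.$$

We claim that

$$|W\setminus R|+f\ge w-\delta.\tag{8}$$

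Follow a good track from B′ to its first vertex z in W. All preceding vertices occur only in earlier bags. If z ∉ R, the track contributes to |W∖R|. Otherwise, let y be the last vertex before z that is not in R.

Suppose y ∈ S′. Since the track is good, its part from z to B has no deleted vertex and no vertex alive at β_i. This part has a vertex alive at t_i < β_i, so it lies entirely before β_i < t⁺. That contradicts z ∈ R. Hence y ∈ ∂, and the track contributes to f. This proves (8).

Since |W| ≤ w+e, inequality (8) bounds the load in the stretch by η+1+δ.

Perform the symmetric operation at t⁻. That is, move the vertices of U∖S′ that end before t⁻, reversing time and exchanging B with B′.

Every vertex of U∖S′ now meets the stretched interval [t⁻,t⁺], throughout which all terminals of X_{i−1} are alive. So mv and the edges ignored in Step 1 are represented. We have a layout of G−S′.

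It remains to remove the overload. Among the vertices alive at the start of the stretch at t⁺, before R is introduced, delete the δ that end last, or all of them if there are fewer. At each time in the stretch, either the load drops by δ, or only vertices of one bag of the sweep remain alive. In both cases the load is at most η+1. Do the same symmetrically at t⁻.

By (6) and (7), the resulting solution for G has size at most

$$|S|-x_{i-1}+2(x_i-x_{i-1})\le |S|. \qquad ∎$$

### 4.5 The kernel and the obstruction bound

**Proof of Theorem 1(a).** The case k = 0 is decidable in polynomial time, so assume k ≥ 1. Compute M by (T1), and a path decomposition of H. Apply the following rules exhaustively, giving priority to the first.

1. Apply (T2) to some H(a,b). Its neighborhood has size at most |M|+2η+2. So when this rule no longer applies, every H(a,b) has O(k³) components.
2. If some m ∈ M exceeds the threshold of Lemma 8, find a protected tower and delete the edge given by Proposition 9.

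Both rules preserve the answer and shrink the graph. At the end there are O(k^{5L+9}) edges between M and H.

Mark one bag containing each neighbor of M in H, and mark W_0 and W_{h+1}. For consecutive marked indices a and b, the graph H(a,b) has pathwidth at most η and at most 2η+2 neighbors in G. These graphs are pairwise disjoint and nonadjacent. Replace each of them using Lemma 3.

The result has O(k^{5L+9}) vertices and edges. Since

$$5L+9<8.6\log_2(\eta+1)+32.6,$$

it can be encoded in O(k^{9 log₂(η+1)+33}) bits. ∎

**Proof of the upper bound in Theorem 2.** Let G be minor-minimal with opt(G) > k. Then opt(G) = k+1, so we may take |M| = k+1.

Neither rule above applies, since either would produce a proper minor that is a no-instance. By the last statement of Lemma 3, each H(a,b) between consecutive marked bags has at most c_η vertices. Hence |V(G)| = O(k^{5L+9}). ∎

## References

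1. H. L. Bodlaender, F. V. Fomin, D. Lokshtanov, E. Penninkx, S. Saurabh, D. M. Thilikos. (Meta) Kernelization. *J. ACM* 63(5), 2016.
2. H. L. Bodlaender, B. M. P. Jansen, S. Kratsch. Kernelization lower bounds by cross-composition. *SIAM J. Discrete Math.* 28(1), 2014.
3. B. Courcelle. The monadic second-order logic of graphs I: Recognizable sets of finite graphs. *Inform. and Comput.* 85(1), 1990.
4. H. Dell, D. van Melkebeek. Satisfiability allows no nontrivial sparsification unless the polynomial-time hierarchy collapses. *J. ACM* 61(4), 2014.
5. F. V. Fomin, D. Lokshtanov, N. Misra, S. Saurabh. Planar F-Deletion: Approximation, kernelization and optimal FPT algorithms. *FOCS* 2012.
6. A. Ghazy, J. Greilhuber, T. A. Hartmann. Exploring minimal blocking sets for kernelization lower bounds for F-Minor Deletion. *IPEC* 2026; arXiv:2610.18719.
7. A. Ghazy, J. Greilhuber, T. A. Hartmann, R. Sharma. Where treewidth and pathwidth diverge: Towards a uniform kernel for Pathwidth-η Deletion. *ESA* 2026; arXiv:2608.09800.
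8. A. C. Giannopoulou, B. M. P. Jansen, D. Lokshtanov, S. Saurabh. Uniform kernelization complexity of hitting forbidden minors. *ACM Trans. Algorithms* 13(3), 2017.
9. A. Gupta, E. Lee, J. Li, P. Manurangsi, M. Włodarczyk. Losing treewidth by separating subsets. *SODA* 2019.
10. N. Robertson, P. D. Seymour. Graph minors XXIII: Nash-Williams' immersion conjecture. *J. Combin. Theory Ser. B* 100(2), 2010.
11. R. Sharma, M. Włodarczyk. Protrusion decompositions revisited: Uniform lossy kernels for reducing treewidth and linear kernels for hitting disconnected minors. arXiv:2601.08424, 2026.
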